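\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\de}{\partial}
\newcommand{\ddb}{\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}

\begin{document}

\title[Rigidity in homogeneous bounded domains]{A short proof of the Loi--Mossa
rigidity theorem for homogeneous bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loi and Mossa showed that a K\"ahler submanifold of a homogeneous bounded domain
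carries no nontrivial K\"ahler--Ricci soliton and is never a K\"ahler submanifold
of a definite or indefinite flat space. We give a short proof of both statements,
for every homogeneous K\"ahler metric on the domain. The transcendence argument
with Nash functions is replaced by the maximum principle and the fact that a
bounded constructible subset of $\C$ is finite. The K\"ahler potential is built
from Gram determinants of Killing fields, and Calabi's diastasis is not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A holomorphic isometry into the complex hyperbolic space $\C H^n$ puts strong
restrictions on a K\"ahler metric, even locally. Calabi \cite{Cal} showed that the
metric cannot be flat, and Umehara showed that it cannot even be induced by a flat
one. (Throughout, manifolds have finite positive dimension, and a holomorphic
isometry is a holomorphic isometric immersion.)

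\begin{thmA}[Umehara \cite{U1}]
No K\"ahler manifold has holomorphic isometries into both a complex hyperbolic
space and a complex Euclidean space.
\end{thmA}

The version for indefinite space forms is due to Cheng, Di Scala and Yuan
\cite{CDY}.

A second restriction concerns K\"ahler--Ricci solitons. These are the pairs
$(g,X)$, with $g$ a K\"ahler metric and $X$ the real part of a holomorphic vector
field, that satisfy
\begin{equation}\label{krs}
\Ric_g=\lambda g+L_Xg
\end{equation}
for some $\lambda\in\R$. The soliton is \emph{trivial} if $g$ is
K\"ahler--Einstein.

\begin{thmB}[Loi--Mossa \cite{LM1}]
A K\"ahler--Ricci soliton whose metric is induced by a holomorphic immersion into
$\C H^n$ is trivial.
\end{thmB}

It is natural to replace $\C H^n$ by a \emph{homogeneous bounded domain}, that is,
a bounded domain $\Omega\subset\C^n$ with a K\"ahler metric $g_\Omega$ whose group
of biholomorphic isometries is transitive. For the Bergman metric, Cheng and Hao
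obtained the analogue of Theorem A.

\begin{thmC}[Cheng--Hao \cite{CH}]
No K\"ahler manifold has holomorphic isometries into both a homogeneous bounded
domain with its Bergman metric and a complex Euclidean space.
\end{thmC}

A homogeneous metric need not be Einstein, so it need not be a multiple of the
Bergman metric. The general case was settled by Loi and Mossa, and the purpose of
this note is to give a simpler proof of their result.

\begin{theor}[{\cite[Theorem 1.1]{LM2}}]\label{main}
Suppose that the K\"ahler manifold $(M,g)$ has a holomorphic isometry into a
homogeneous bounded domain $(\Omega,g_\Omega)$. Then:
\begin{itemize}
\item[(i)] every K\"ahler--Ricci soliton $(g,X)$ on $M$ is trivial;
\item[(ii)] there is no holomorphic isometry from $(M,g)$ into a definite or
indefinite complex Euclidean space.
\end{itemize}
\end{theor}

In the terminology of Di Scala and Loi \cite{DL}, part (ii) says that $\Omega$ is
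not a \emph{relative} of such a flat space. Zhang and Ji \cite{ZJ} recovered (ii)
from further results on Nash functions. For extensions to products with flag
manifolds see \cite{LM3,LMZ}.

The proof in \cite{LM2} has two ingredients. The first is a transcendence theorem,
obtained, as in \cite{CDY,ZJ}, by the method of Huang and Yuan \cite{HY}. One
chooses a transcendence basis among the holomorphic functions involved, writes the
others as Nash functions of it, proves that the given identity persists when the
basis is replaced by free variables, and applies a growth lemma for Nash functions.
Our Theorem \ref{log} is essentially the rational case of that theorem, which is
all that is needed, and its proof uses none of these steps. We show instead that a
certain set of complex numbers is constructible and bounded, hence finite. Part of
the argument compares the poles of a derivative with those of a logarithmic
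derivative. That idea is classical in the theory of integration in finite terms
(see \cite{Ros}, and also \cite{Ax}).

The second ingredient is Ishi's formula \cite[Theorem 3.1]{LM2} for a potential of
$g_\Omega$, which uses Gindikin's rational functions on a Siegel domain. We need
only a weaker statement, Theorem \ref{pot}. We prove it from the standard
description of the Lie algebra of a simply transitive group, with no computation
in Siegel coordinates. The final deduction follows \cite{LM1,LM2}. It is shorter
because Theorem \ref{log} is a statement about $(1,1)$-forms, so potentials never
have to be normalized. Besides elementary facts, the only results we quote without
proof are Chevalley's theorem on constructible sets and the classical Theorem D
below.

Theorem \ref{log} is proved in Section \ref{seclog}, Theorem \ref{pot} in Section
\ref{secpot}, and Theorem \ref{main} in Section \ref{secmain}.

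\section{A result on quotients of functions of finite rank}\label{seclog}

A function on a complex manifold has \emph{finite rank} if it is a finite sum
$\sum_j f_j\overline{h_j}$ with $f_j,h_j$ holomorphic. Let $\KK(M)$ be the set of
functions $M\to\C$ that can be written near each point as $a/b$, where $a$ and $b$
have finite rank and $b$ has no zeros. This is a local version of the quotients in
Umehara's algebra \cite{U2,CDY}. The following properties are immediate, and we
use them without comment.
\begin{itemize}
\item $\KK(M)$ is an algebra. It contains the holomorphic and the antiholomorphic
functions, and the reciprocal of each of its nowhere vanishing elements.
\item The class $\KK$ is preserved by holomorphic pull-backs and, in a chart, by
$\de/\de z_a$ and $\de/\de\bar z_a$.
\end{itemize}

\begin{theor}\label{log}
Let $u,v_1,\dots,v_r\in\KK(M)$ with $v_k>0$, and let $c_1,\dots,c_r\in\R$. If
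\[
\ddb u=\sum_{k=1}^r c_k\,\ddb\log v_k,
\]
then $\ddb u=0$.
\end{theor}

We deduce this from a lemma in one variable.

\begin{lem}\label{finite}
Let $E$ be a finite dimensional complex vector space of holomorphic functions on a
disc $\Delta\subset\C$ centred at $0$. Fix a holomorphic function $h$ on $\Delta$
and constants $c_1,\dots,c_r$. Consider the solutions
$(A,B,V_1,\dots,V_r)\in E^{r+2}$ of
\begin{equation}\label{ode}
\Big(\frac AB\Big)'=h+\sum_{k=1}^r c_k\frac{V_k'}{V_k},
\qquad B(0)V_1(0)\cdots V_r(0)\neq0 .
\end{equation}
Then the set $T\subset\C$ of the values $(A/B)'(0)$ is finite.
\end{lem}

\begin{proof}
After multiplication by $B^2V_1\cdots V_r$, the differential equation becomes, at
each point of $\Delta$, a polynomial equation on the vector space $E^{r+2}$. So
the solutions form a Zariski open subset of an algebraic set, and $(A/B)'(0)$ is a
regular function on it. By Chevalley's theorem, the image of a constructible set
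under a regular map is constructible \cite[Theorem 3.16]{Har}. Hence $T$ is finite
or has finite complement in $\C$, and it suffices to show that $T$ is bounded.

The right side of \eqref{ode} has at most simple poles, whereas the derivative of
a meromorphic function has no simple pole. Thus, for every solution, both sides
are holomorphic on all of $\Delta$.

Take any sequence of solutions. Multiplying $V_k$ by a nonzero constant does not
affect \eqref{ode}, so we may assume that each $V_k$ lies on the unit sphere of a
fixed norm on $E$. Along a subsequence, each $V_k$ then converges to a nonzero
element of $E$. Choose a circle in $\Delta$, centred at $0$, on which none of these
$r$ limits has a zero. The right sides of \eqref{ode} converge uniformly on this
circle, and hence at $0$ by the maximum principle. So every sequence in $T$ has a
subsequence that converges in $\C$, and $T$ is bounded.
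\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
A $(1,1)$-form is zero if its pull-back to every holomorphic disc is zero. We may
therefore assume that $M$ is a small disc $\Delta$ centred at $0$, and prove that
$u_{z\bar z}(0)=0$. The hypothesis says that
\[
h=\de_zu-\sum_k c_k\frac{\de_z v_k}{v_k}
\]
is holomorphic. Write $u=a/b$ as in the definition of $\KK$. In the formula for
$h$ we can replace each $v_k$ by its numerator and its denominator, with
coefficients $c_k$ and $-c_k$. So we may assume that the $v_k$, now complex
valued, have finite rank and no zeros.

Extend each of $a,b,v_k$ holomorphically to $\Delta\times\Delta$, replacing
$\sum_j f_j(z)\overline{h_j(z)}$ by $\sum_j f_j(z)\overline{h_j(\bar w)}$. Shrink
$\Delta$ so that $b$ and the $v_k$ have no zeros there, and put
$u(z,w)=a(z,w)/b(z,w)$. The identity
\[
\de_zu(z,w)=h(z)+\sum_k c_k\frac{\de_zv_k(z,w)}{v_k(z,w)}
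\]
holds for $w=\bar z$, hence on all of $\Delta\times\Delta$. For every $w$, the
functions $a(\cdot,w)$, $b(\cdot,w)$, $v_k(\cdot,w)$ lie in the span $E$ of the
finitely many $f_j$ that occur. By Lemma \ref{finite}, the holomorphic function
$w\mapsto\de_zu(0,w)$ takes finitely many values. It is therefore constant, and
$\de_w\de_zu(0,0)=0$.
\end{proof}

\section{A K\"ahler potential for homogeneous metrics on bounded domains}
\label{secpot}

We write $\omega=g(J\cdot,\cdot)=i\sum g_{a\bar b}\,dz_a\wedge d\bar z_b$ for the
K\"ahler form of a metric $g$. A \emph{logarithmic potential} for $(M,g)$ is a
function $\Phi$ such that
\begin{equation}\label{logpot}
\omega=i\ddb\Phi,\qquad \Phi=\sum_{k=1}^r c_k\log v_k,\qquad
c_k\in\R,\quad 0<v_k\in\KK(M).
\end{equation}

\begin{theor}\label{pot}
Every homogeneous bounded domain $(\Omega,g_\Omega)$ has a logarithmic potential.
\end{theor}

Membership in $\KK$ comes from homogeneity alone.

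\begin{lem}\label{cramer}
In any holomorphic chart of a homogeneous K\"ahler manifold, the coefficients
$g_{a\bar b}$ belong to $\KK$.
\end{lem}

\begin{proof}
Near a given point choose a real potential $\phi$ and a frame $X_1,\dots,X_{2n}$ of
real holomorphic Killing fields. Since $i\ddb(X_j\phi)=L_{X_j}\omega=0$, each
$X_j\phi$ is locally the real part of a holomorphic function, so it lies in $\KK$.
The components of $X_j$ with respect to $\de/\de z_a$, $\de/\de\bar z_a$ are
holomorphic or antiholomorphic. By Cramer's rule the first derivatives of $\phi$
lie in $\KK$, and hence so do the $g_{a\bar b}=\phi_{z_a\bar z_b}$.
\end{proof}

We use the following part of the classical structure theory.

\begin{thmD}[Dorfmeister, Piatetski-Shapiro]
A homogeneous bounded domain $(\Omega,g_\Omega)$ of dimension $n$ has a connected
Lie group $S$ of biholomorphic isometries that acts simply transitively and has the
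following properties. Identify $\Omega$ with $S$ by an orbit map, so that $J$ acts
on the Lie algebra $\s$ of left invariant vector fields.
\begin{itemize}
\item[(a)] In some basis $Y_1,\dots,Y_{2n}$ of $\s$ all the maps $\ad Y$ are upper
triangular. Their diagonal entries $\tau_1,\dots,\tau_{2n}\in\s^*$ have common
kernel $[\s,\s]$.
\item[(b)] For some $H\in\s$ one has $\s=\s_0\oplus\s_{1/2}\oplus\s_1$ and
$J\s_a=\s_{1-a}$, where $\s_a=\ker(\ad H-a)$.
\end{itemize}
\end{thmD}

The existence of a split solvable simply transitive group of biholomorphic
isometries is \cite[Theorem 2(c)]{Dor}. Its Lie algebra is a normal $j$-algebra,
and (a) and (b) are read off from the root decomposition of such algebras
\cite[Chapter 2, Section 3]{PS}. In the notation of
\cite[proof of Theorem 4]{DIL}, where both results are recalled,
$\s=\mathfrak a\oplus[\s,\s]$, the roots include a basis of $\mathfrak a^*$, and
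$H$ is the sum of the vectors of the dual basis.

It is also known that some additive character of $S$ is a potential for $g_\Omega$
\cite[pp.~302--304]{Dor}. We reprove this fact along the way.

\begin{proof}[Proof of Theorem \ref{pot}]
Let $\omega$ be the K\"ahler form of $g_\Omega$, and regard elements of $\s^*$ as
left invariant $1$-forms. Let $X_j$ be the real holomorphic Killing field that
generates the left translations by $\exp(tY_j)$, and set
\[
v_k=\det\big(g_\Omega(X_i,X_j)\big)_{1\le i,j\le k},\qquad k=1,\dots,2n .
\]
The $X_j$ form a frame, so $v_k>0$, and $v_k\in\KK(\Omega)$ by Lemma \ref{cramer}.
At $s\in S$, the vector $X_j$ is the left translate of $\Ad(s^{-1})Y_j$. Hence
$v_k(s)=v_k(e)\,\delta_k(s)^{-2}$, where the character $\delta_k(s)$ is the product
of the first $k$ diagonal entries of the triangular matrix $\Ad(s)$. Thus
\[
d\log v_k=-2(\tau_1+\dots+\tau_k).
\]
By (a), these forms span the annihilator of $[\s,\s]$ in $\s^*$.

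Put $\beta=\omega(H,\cdot)\in\s^*$. We claim that
\begin{equation}\label{claim}
\beta([Y,Z])=\omega(Y,Z)\quad\text{and}\quad\beta(J[Y,Z])=0
\qquad\text{for all }Y,Z\in\s .
\end{equation}
We may take $Y\in\s_a$ and $Z\in\s_b$, so that $[Y,Z]\in\s_{a+b}$. The equation
$d\omega(H,Y,Z)=0$ reads
\[
\beta([Y,Z])=\omega([H,Y],Z)+\omega(Y,[H,Z])=(a+b)\,\omega(Y,Z).
\]
If $a+b>1$, then $[Y,Z]=0$, and so $\omega(Y,Z)=0$. If $a+b<1$, this case applies
to $JY,JZ$ and gives $\omega(Y,Z)=\omega(JY,JZ)=0$. So $\omega(Y,Z)=0$ unless
$a+b=1$, and the first identity follows.

Since $H\in\s_0$, we also get $\beta(J[Y,Z])=\omega(H,J[Y,Z])=0$ unless $a=b=0$.
If $a=b=0$, then $[JY,JZ]\in\s_2=0$, and the integrability of $J$ gives
$J[Y,Z]=[JY,Z]+[Y,JZ]$. Hence $\beta(J[Y,Z])=\omega(JY,Z)+\omega(Y,JZ)=0$. This
proves \eqref{claim}.

By the second identity in \eqref{claim}, there are real constants $c_k$ such that
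$\Phi=\sum_k c_k\log v_k$ satisfies $d\Phi=-2\,\beta\circ J$. By the first,
$\omega=-d\beta$. Therefore
\[
i\ddb\Phi=-\tfrac12\,d(d\Phi\circ J)=-d\beta=\omega .\qedhere
\]
\end{proof}

\begin{rmk}
For the Bergman metric, Theorem D is not needed. By homogeneity, the Bergman kernel
on the diagonal is a constant multiple of $\det(g_{a\bar b})$. So
$\log\det(g_{a\bar b})$ is a potential, and it is logarithmic by Lemma
\ref{cramer}.
\end{rmk}

\section{Proof of Theorem \ref{main}}\label{secmain}

Both conclusions hold for any metric with a logarithmic potential.

\begin{prop}\label{general}
Let $(M,g)$ be a K\"ahler manifold with a logarithmic potential.
\begin{itemize}
\item[(i)] If $(g,X)$ is a K\"ahler--Ricci soliton, then $L_Xg=0$ and
$\Ric_g=\lambda g$.
\item[(ii)] The metric $g$ is not induced by a holomorphic map into a definite or
indefinite complex Euclidean space.
\end{itemize}
\end{prop}

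\begin{proof}
Let $\Phi$ be as in \eqref{logpot}.

(i) Work in a chart. The derivatives
$\de\Phi/\de z_a=\sum_k c_kv_k^{-1}\de v_k/\de z_a$ and their conjugates lie in
$\KK$. Hence so do $X\Phi$ and the positive function $\det(g_{a\bar b})$. The Ricci
form is $-i\ddb\log\det(g_{a\bar b})$. Since the local flow of $X$ is holomorphic,
$L_Xg$ corresponds to the form $L_X\omega=i\ddb(X\Phi)$. So \eqref{krs} becomes
\[
\ddb(X\Phi)=-\ddb\log\det(g_{a\bar b})-\lambda\sum_k c_k\,\ddb\log v_k .
\]
Theorem \ref{log} gives $\ddb(X\Phi)=0$. Thus $L_Xg=0$ and $\Ric_g=\lambda g$.

(ii) If $g$ were induced by $(\eta_1,\dots,\eta_N)\colon M\to\C^N$, then
$\omega=i\ddb u$ with $u=\frac12\sum_j\pm|\eta_j|^2\in\KK(M)$. Hence
$\ddb u=\sum_k c_k\,\ddb\log v_k$, and Theorem \ref{log} gives $\omega=0$. This is
impossible, because $\dim M>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi\colon M\to\Omega$ be a holomorphic isometry, and let $\Phi$ be the
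logarithmic potential for $g_\Omega$ given by Theorem \ref{pot}. Then
$\Phi\circ\varphi$ is a logarithmic potential for $g$, and Proposition
\ref{general} gives (i) and (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2)
\textbf{93} (1971), 252--268.

\bibitem{Cal} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of
Math. (2) \textbf{58} (1953), 1--23.

\bibitem{CDY} X. Cheng, A. J. Di Scala and Y. Yuan, \emph{K\"ahler submanifolds
and the Umehara algebra}, Internat. J. Math. \textbf{28} (2017); arXiv:1601.05907.

\bibitem{CH} X. Cheng and Y. Hao, \emph{On the non-existence of common
submanifolds of K\"ahler manifolds and complex space forms}, Ann. Global Anal.
Geom. \textbf{60} (2021), 167--180.

\bibitem{DIL} A. J. Di Scala, H. Ishi and A. Loi, \emph{K\"ahler immersions of
homogeneous K\"ahler manifolds into complex space forms}, Asian J. Math.
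\textbf{16} (2012); arXiv:1009.4045.

\bibitem{DL} A. J. Di Scala and A. Loi, \emph{K\"ahler manifolds and their
relatives}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 495--501.

\bibitem{Dor} J. Dorfmeister, \emph{Simply transitive groups and K\"ahler
structures on homogeneous Siegel domains}, Trans. Amer. Math. Soc. \textbf{288}
(1985), 293--305.

\bibitem{Har} J. Harris, \emph{Algebraic Geometry: A First Course}, Graduate Texts
in Mathematics 133, Springer, 1992.

\bibitem{HY} X. Huang and Y. Yuan, \emph{Submanifolds of Hermitian symmetric
spaces}, in: Analysis and Geometry, Springer Proc. Math. Stat. 127, Springer,
2015, 197--206.

\bibitem{LM1} A. Loi and R. Mossa, \emph{K\"ahler immersions of K\"ahler--Ricci
solitons into definite or indefinite complex space forms}, Proc. Amer. Math. Soc.
\textbf{149} (2021); arXiv:2003.00841.

\bibitem{LM2} A. Loi and R. Mossa, \emph{Holomorphic isometries into homogeneous
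bounded domains}, Proc. Amer. Math. Soc. \textbf{151} (2023); arXiv:2205.11297.

\bibitem{LM3} A. Loi and R. Mossa, \emph{Rigidity properties of holomorphic
isometries into homogeneous K\"ahler manifolds}, arXiv:2305.05244.

\bibitem{LMZ} A. Loi, R. Mossa and F. Zuddas, \emph{Universal embeddings of flag
manifolds and rigidity phenomena}, arXiv:2507.23606.

\bibitem{PS} I. I. Piatetski-Shapiro, \emph{Automorphic Functions and the Geometry
of Classical Domains}, Gordon and Breach, 1969.

\bibitem{Ros} M. Rosenlicht, \emph{Liouville's theorem on functions with
elementary integrals}, Pacific J. Math. \textbf{24} (1968), 153--161.

\bibitem{U1} M. Umehara, \emph{Kaehler submanifolds of complex space forms}, Tokyo
J. Math. \textbf{10} (1987), 203--214.

\bibitem{U2} M. Umehara, \emph{Diastases and real analytic functions on complex
manifolds}, J. Math. Soc. Japan \textbf{40} (1988), 519--539.

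\bibitem{ZJ} X. Zhang and D. Ji, \emph{Umehara algebra and complex submanifolds of
indefinite complex space forms}, arXiv:2211.01196.

\end{thebibliography}

\end{document}
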